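\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Tur\'an numbers of extensions of linear stars and hyperforests\\ in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang, Peng and Wu determined the Lagrangian densities of $3$-uniform matchings and of $3$- and $4$-uniform linear stars, together with the Tur\'an numbers of their extensions. We solve both problems in every uniformity for linear stars with $t\ge t_0$ edges, where $t_0$ is an absolute constant. The same proof applies to every linear hyperforest with $t\ge t_0$ edges in which each edge has at most $0.79\log t$ vertices of degree greater than one. The Lagrangian density depends only on the uniformity and the numbers of edges and components. For linear stars of large uniformity, the extremal hypergraphs of the extension are not blowups, and the Tur\'an number has a second term of order $n^{r-2}$. The constant $0.79$ cannot be replaced by $0.8$, and the formula fails for the $7$-uniform linear star with three edges.
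\end{abstract}

\section{Notations and definitions}

We identify an $r$-uniform hypergraph, or {\em $r$-graph}, $G$ with its set of edges. We write $\overline G$ for its complement and $G[U]$ for the subgraph induced by $U$. The {\em link} of a vertex $v$ is $\{e\setminus\{v\}:v\in e\in G\}$. The {\em Tur\'an number} $ex(n,\mathcal F)$ is the largest size of an $n$-vertex $r$-graph containing no member of $\mathcal F$. We put $[m]_j=m(m-1)\cdots(m-j+1)$ and $u^+=\max\{u,0\}$. Logarithms are natural, and $r\ge3$ throughout.

\begin{defi}
A {\em feasible weight vector} on $G$ is a probability distribution $\vec x$ on $V(G)$. Let $\lambda(G,\vec x)=\sum_{e\in G}\prod_{v\in e}x_v$. The {\em Lagrangian} of $G$ is $\lambda(G)=\max_{\vec x}\lambda(G,\vec x)$, and the {\em Lagrangian density} of $F$ is $\pi_\lambda(F)=\sup\{r!\lambda(G):F\not\subseteq G\}$.
\end{defi}

We mostly use $\Lambda(G,\vec x)=r!\lambda(G,\vec x)$, which is the probability that $r$ independent samples from $\vec x$ form an edge. Let $\Lambda_v(G,\vec x)$ be the probability that $v$ and $r-1$ samples form an edge. Then $\Lambda=\sum_vx_v\Lambda_v$, and if $\vec x$ is optimum then $\Lambda_v=\Lambda$ whenever $x_v>0$.

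The {\em extension} $H^F$ arises from $F$ by placing every pair of vertices that lies in no edge into its own {\em covering edge}, whose other $r-2$ vertices are new. The Tur\'an density of $H^F$ equals $\pi_\lambda(F)$ \cite{Sid87,Pik}. Let $M^r_t$ consist of $t$ disjoint edges, and let the {\em linear star} $L^r_t$ consist of $t$ edges that share one vertex and are otherwise disjoint.

Hefetz and Keevash \cite{HK} found $\pi_\lambda(F)$ and $ex(n,H^F)$ for $F=M^3_2$. Jiang, Peng and Wu \cite{JPW} did so for $M^3_t$, $L^3_t$ and $L^4_t$. The case $L^3_t$ also belongs to a line of work on enlargements of trees \cite{Sid89,BIJ,NY}. In all these cases the Lagrangian density is attained by the complete $r$-graph on $|V(F)|-1$ vertices, and Yan and Peng \cite{YP} conjectured the same for every linear $r$-graph that is large in terms of $r$. The complete $r$-graph is not optimal for $M^r_2$ with $r\ge4$, by Bene Watts, Norin and Yepremyan \cite{BNY} (see \cite{WPC} for $r=4$), or for $M^4_3$, by Wu \cite{Wu}. Further exact results concern $4$-uniform matchings \cite{YP2} and short $3$-uniform linear paths \cite{WP}. Each of these results on linear hypergraphs has $r\le4$ or only two edges. In this paper we impose no relation between $r$ and the number of edges.

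\begin{defi}
A {\em linear hyperforest} is an $r$-graph $F$ without isolated vertices whose edges can be ordered so that each meets the union of the earlier ones in at most one vertex. We write $t$ for its number of edges and $\omega$ for its number of components. We always use an order in which exactly $\omega$ edges are disjoint from the earlier ones. A vertex is {\em inner} if its degree is at least $2$. Let $d(e)$ be the number of inner vertices of $e$, and let $d(F)=\max_ed(e)$. An edge is {\em pendant} if $d(e)\le1$.
\end{defi}

Linear stars, matchings, linear paths and the $r$-uniform expansions of all forests have $d(F)\le2$. Put
$$m_k=(k-1)t+\omega-1,\qquad \varphi(m,k,p)=\sum_{j=k}^r\binom rjp^j(1-p)^{r-j}\frac{[m]_j}{m^j},\qquad
\Lambda^*=\max_{2\le k\le r}\ \max_{0\le p\le1}\varphi(m_k,k,p).$$
Let $A_k(S)$ be the $r$-graph of all $r$-sets with at least $k$ vertices in $S$. If weight $p$ is spread evenly over $S$ and the remaining weight over many other vertices, then $\Lambda(A_k(S),\vec x)$ approaches $\varphi(|S|,k,p)$.

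We prove that there is an absolute constant $t_0$ such that
$$\pi_\lambda(F)=\Lambda^*\qquad\text{whenever } t\ge t_0 \text{ and } d(F)\le0.79\log t$$
(Corollary \ref{density}). For these $F$ we also obtain an exact formula for $ex(n,H^F)$, and the extremal $r$-graphs, for large $n$ (Theorem \ref{turan}). Section \ref{remarks} shows that neither hypothesis can be removed.

Compression, the main tool in \cite{JPW,BNY}, does not preserve $L^r_t$-freeness, and we do not use it. We show instead that the weights are nearly constant on a set $S$ and negligible outside it. We then embed $F$ by a random greedy process, in which each edge takes vertices of $S$ one at a time until it is complete. The resulting inequality, Lemma \ref{greedy}, is a version for hyperforests of Frankl's bound on the binomial norm of a family without $t$ disjoint members \cite{Frankl}. Frankl deduced Kleitman's theorem from his bound by comparing layers, and we make a similar comparison.

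\section{Preliminaries}

\begin{fact}\label{forest}
Let $F$ be a linear hyperforest.

{\rm(a)} We have $|V(F)|=m_r+1$ and $\sum_ed(e)\le2t$.

{\rm(b)} Every $C\subseteq V(F)$ satisfies
\begin{equation}\label{count}
|C|=m_k+1+\sum_{e\in F}(|e\cap C|-k)+\sum_{v\notin C}(\deg v-1).
\end{equation}

{\rm(c)} There are a vertex $v_0$ and a nonempty set $F_0$ of edges through $v_0$, with no inner vertex except possibly $v_0$, such that at most one further edge $e^*$ contains $v_0$.
\end{fact}
\begin{proof}
We have $|V(F)|=(r-1)t+\omega$, so $\sum_v(\deg v-1)=t-\omega$. This gives (a), since $\deg v\le2(\deg v-1)$ for inner $v$. It gives (b) by double counting. For (c), take an inner vertex farthest from a fixed edge of its component, or any vertex if there is no inner one.
\end{proof}

By \eqref{count}, $A_k(S)$ is $F$-free when $|S|=m_k$, so $\pi_\lambda(F)\ge\Lambda^*$. For $d(F)\le k\le r$, a {\em $k$-frame} is a set that contains all inner vertices and exactly $k$ vertices of each edge. It has size $m_k+1$.

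Let $h(u)=u-1-\log u$ and $h_+(u)=h(\max\{u,1\})$. Let $\beta=3.5128\ldots$ be the root greater than $1$ of $\beta-1=2\log\beta$, and put $\gamma=(\log\beta)/\beta^2=0.1018\ldots$. Note that $1/\log\beta=0.7959\ldots$. The following properties are elementary.

\begin{fact}\label{h}
{\rm(a)} If $\zeta,\zeta'$ are independent positive random variables of mean $1$ and $\theta>0$, then $\E h(\theta\zeta\zeta')=h(\theta)+\E h(\zeta)+\E h(\zeta')$.

{\rm(b)} For $u\ge1/3$, both $\log^2u$ and $(u-1)^2/u$ are $O(h(u))$.

{\rm(c)} The function $h(u)/(u-1)^2$ is decreasing. The function $h(u)/u^2$ increases on $[1,\beta]$ to the value $\gamma$ and then decreases. Moreover $g(u):=\gamma u^2-h_+(u)=\Omega(\min\{u^2,(u-\beta)^2\})$ for $u\ge0$.
\end{fact}

\begin{fact}\label{collision}
Take $j$ independent samples from a distribution $\vec y$, and let $\mu=\binom j2\sum y_v^2$. The probability that two samples coincide lies between $\mu/(1+\mu+2j\max y_v)$ and $\mu$.
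\end{fact}
\begin{proof}
The number of equal pairs has mean $\mu$ and second moment at most $\mu(1+\mu+2j\max y_v)$.
\end{proof}

\begin{lemma}\label{truncate}
Let $\vec y$ be a positive distribution, $\Pi>0$ and $1\le a\le3$. Suppose that $y'_v=\min\{ay_v,1/\Pi\}$ is again a distribution. Let $\zeta(v)=y_v/y'_v$, regarded as a random variable under $\vec y\,'$. Then $\zeta\ge1/3$, $\E\zeta=1$, and
$$\Pi(a-1)=\sum_v(a\Pi y_v-1)^+,\qquad \E h(\zeta)=\frac1\Pi\sum_vh_+(a\Pi y_v)-h(a).$$
\end{lemma}
\begin{proof}
We have $a\zeta(v)=\max\{1,a\Pi y_v\}$. Take the expectations of $a\zeta-1$ and of $h(a\zeta)$.
\end{proof}

A {\em deck} is a random sequence of distinct vertices, called {\em cards}, whose law is invariant under permutations of the positions. The next lemma is a form of Le Cam's Poisson approximation.

\begin{lemma}\label{deck}
Let $\vec y$ be a positive distribution on $U$ with $\max y_v\le1/\Pi$. Let $0<\eta<1$, $\ell\le N\le(1-\eta)\Pi$ and $2\ell\le\Pi$, and put $\nu=4\ell^2\sum y_v^2$. There is a deck of $N$ cards with the following property. If an event has probability $P$ for $\ell$ independent samples from $\vec y$, then its probability for the first $\ell$ cards is at most
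$$\min\{P+\nu,\ e^\nu\sqrt P\}+e^{-\ell/4}+e^{-\eta^2\Pi/2}.$$
\end{lemma}
\begin{proof}
Let the vertices arrive independently, $v$ at a uniform time in $[0,1/y_v]$. If at least $N$ arrive by time $\Pi$, take the first $N$. Otherwise take a uniformly random sequence of $N$ distinct vertices. This is a deck, because the vertices that arrive by time $\Pi$ do so in uniformly random order. By Chernoff's bound, the two exponential terms cover the events that fewer than $\ell$ arrive by time $2\ell$ and that fewer than $N$ arrive by time $\Pi$.

On $[0,2\ell]$, compare the arrivals with independent Poisson processes of rates $y_v$, whose first $\ell$ arrivals are independent samples from $\vec y$. For one vertex, with $q=2\ell y_v$, the total variation distance is at most $q^2$, and the likelihood ratio has second moment $e^q(1-q+q^2)\le e^{q^2}$. Summing the first bound gives $P+\nu$. Multiplying the second and using Cauchy--Schwarz gives $e^\nu\sqrt P$.
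\end{proof}

We shall use the predictable sampling principle \cite{Kal} in the following form.

\begin{fact}\label{mark}
Suppose that a process draws cards from independent decks and marks some of its draws, deciding before each draw whether to mark it. Then the marked cards can be coupled to be initial segments of independent decks with the original laws.
\end{fact}
\begin{proof}
Condition on the set of cards in each deck. Serve the marked draws from the bottom and the others from the top. Each draw is still uniform among the remaining cards.
\end{proof}

\begin{lemma}\label{star}
If $G$ is $L^r_t$-free, then $\Lambda(G,\vec y)\le2tr^2\sum y_v^2$ for every positive feasible $\vec y$.
\end{lemma}
\begin{proof}
Order the vertices by decreasing weight. Let $G_v$ consist of the members of the link of $v$ that contain only later vertices. It has no $t$ disjoint members. Averaging over the maximum matchings of $(r-1)$-sets in a set $W$ gives $|G_v[W]|\le2t\binom{|W|}{r-2}$. Let $W$ contain each later vertex $u$ independently with probability $y_u/y_v$. Taking expectations gives $\lambda(G_v,\vec y)\le2ty_v/(r-2)!$. Now use $\Lambda(G,\vec y)=r!\sum_vy_v\lambda(G_v,\vec y)$.
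\end{proof}

\begin{lemma}\label{Phi}
For $u>0$ and $0\le\varepsilon\le0.01$, let
$$\Phi_\varepsilon(u)=\sum_{i\ge1}\big(2(\beta-\varepsilon)^{-i}u-1+\varepsilon\big)^++\sum_{i\ge0}\big(1+\varepsilon-2(\beta-\varepsilon)^iu\big)^+.$$
Then $\Phi_0$ vanishes on $[1/2,\beta/2]$ and $\Phi_\varepsilon$ vanishes on $[0.6,1.6]$. Moreover
$$\Phi_\varepsilon(u)=\Phi_0(u)+O\big(\varepsilon(1+h(u))\big)\qquad\text{and}\qquad\Phi_\varepsilon(u)\le\Big(\frac1{\log\beta}+O(\varepsilon)\Big)h(u).$$
\end{lemma}
\begin{proof}
The vanishing is immediate. The nonzero terms of $\Phi_0(u)$ form an initial segment of one of the two sums. Since $\beta-1=2\log\beta$, for some integer $i$ we have
$$\Phi_0(u)=\frac{u(1-\beta^{-i})}{\log\beta}-i=\frac{h(u)-h(\beta^{-i}u)}{\log\beta}\le\frac{h(u)}{\log\beta}.$$
Termwise differentiation gives $\partial\Phi_\varepsilon/\partial\varepsilon=O(1+u+|\log u|)=O(1+h(u))$. Finally, $h$ is bounded away from $0$ outside $[0.6,1.6]$.
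\end{proof}

\section{Lagrangian of an $r$-graph not containing a linear hyperforest}

The main result of this section includes the stability needed for the Tur\'an problem.

\begin{theo}\label{main}
There is an absolute constant $t_0$ with the following property. Let $F$ be an $r$-uniform linear hyperforest with $t\ge t_0$ edges and $d(F)\le0.79\log t$. Let $G$ be $F$-free, and let $\vec x$ be a positive feasible weight vector with $\Lambda_v(G,\vec x)\ge\Lambda^*-t^{-10}$ for every $v$. Then either $|V(G)|\le m_r$, or there are an integer $k$ and a set $S$ of $m_k$ vertices such that, with $p=\vec x(S)$,
\begin{equation}\label{stab}
\Lambda(G,\vec x)\le\varphi(m_k,k,p)-\sum_{v\in S}\Big(x_v-\frac p{m_k}\Big)^2-\sum_{v\notin S}x_v^2-\Lambda(A_k(S)\setminus G,\vec x).
\end{equation}
In the second case, with $c=rp/m_k$ and $Z\sim\Bin(r-1,p)$, we also have
\begin{equation}\label{extra}
\begin{gathered}
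\max\{d(F),3\}\le k\le r/6,\qquad p\le\tfrac12,\qquad c\le0.01,\qquad \Lambda^*\ge0.9,\qquad 12t^2(1-p)^{r-2}\le1,\\
\Pb(Z\le k-2)<c/2,\qquad \Pb(1\le Z\le2k-3)>1-\Lambda^*.
\end{gathered}
\end{equation}
\end{theo}

It suffices to consider a sequence of instances with $t\to\infty$ and $|V(G)|>m_r$, and to verify the second alternative for large $t$. Asymptotic notation in this section refers to such a sequence, along which $r$ may vary arbitrarily. The symbol $\tilde O$ hides a fixed power of $\log t$. Put
$$\eta=(\log t)^{-10},\qquad T=\lceil\log^2t\rceil,\qquad\Pi=(1+\eta)|V(F)|,\qquad\xi_v=\Pi x_v,\qquad q=\sum_vx_v^2.$$

\subsection{The distribution of the weights}

\begin{lemma}\label{construction}
Let $I(\sigma)=\max_{1\le a\le3}(\gamma a^2\sigma-rh(a))$. If $\sigma\to\infty$ and $\sigma\le1.05r$, then
$$1-\Lambda^*\le(1+o(1))\frac\sigma{2t}+e^{-I(\sigma)}.$$
Moreover, $1-\Lambda^*\le\binom r2/m_r\le r/(2t)$ and $1-\Lambda^*=O(\log t/t)$.
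\end{lemma}
\begin{proof}
The function being maximized has positive derivative at $1$ and negative derivative at $3$. So its maximizer satisfies $2\gamma a^2\sigma=r(a-1)$. Put $\kappa=a^2\sigma/\beta^2$ and $p=\kappa\beta/(ar)$. Then $r(a-1)=\kappa(\beta-1)$, so $\kappa<r$ and $1-p=(1-\kappa/r)/a$. Hence
$$\Pb(\Bin(r,p)\le\kappa)\le\beta^\kappa(1-p+p/\beta)^r=\beta^\kappa a^{-r}=e^{-I(\sigma)}.$$
For $k=\lceil\kappa\rceil$, the quantity $1-\varphi(m_k,k,p)$ exceeds this by at most $\binom r2p^2/m_k\le(1+o(1))\sigma/(2t)$. The second bound comes from $(k,p)=(r,1)$. For the third, take $\sigma=10\log t$ if $r\ge10\log t$, and use the second bound otherwise.
\end{proof}

Since $\Lambda_v\le(1-x_v)^{r-1}$, we have $x_v=O(\log t/(rt))$ for all $v$. Fact \ref{collision} therefore gives
\begin{equation}\label{loss}
\big(1-O(\log t/t)\big)\binom r2q+\Lambda(\overline G,\vec x)\le1-\Lambda^*+t^{-10}.
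\end{equation}

\begin{lemma}\label{spread}
For large $t$ there is $a\in[1,3]$ with $\sum_v\min\{1,a\xi_v\}=\Pi$.
\end{lemma}
\begin{proof}
Otherwise $\sum\min\{1,3\xi_v\}<\Pi$. Summing the inequality $\min\{1,3\xi\}-2\xi+\xi^2\ge\min\{\xi,(1-\xi)^2\}$ gives
$$\sum_v\min\{\xi_v,(1-\xi_v)^2\}<\Pi^2q-\Pi.$$
So $q>1/\Pi$, and $r=O(\log t)$ by \eqref{loss}. As $1-\Lambda^*\le\binom r2/m_r$, inequality \eqref{loss} also gives $q\le(1+O(\eta))/\Pi$ and $\Lambda(\overline G,\vec x)=O(\eta r/t)=o(1/t)$. The displayed sum is thus $O(\eta\Pi)$.

Let $W=\{v:|\xi_v-1|\le1/r\}$. Then $\sum_{v\notin W}\xi_v=O(r^2\eta\Pi)$ and $\sum_{v\in W}|\xi_v-1|=O(\sqrt\eta\,\Pi)$. Hence $|W|\ge(1-O(\sqrt\eta))\Pi$. Shrink $W$ if necessary so that $|W|\le|V(F)|$. Since $|V(G)|\ge|V(F)|$, we can choose $|V(F)|-|W|=O(\sqrt\eta\,rt)$ further vertices. At least $t/3$ edges of $F$ have a vertex of degree one. Use the further vertices as images of degree-one vertices of distinct edges, and map the rest of $F$ onto $W$ by a random bijection.

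A given sequence of $j\le r$ distinct vertices of $W$ has probability $1/[|W|]_j$, which is at most a constant times the product of their weights. So the expected number of edges mapped to non-edges is
$$O\big(t\Lambda(\overline G,\vec x)\big)+O(\sqrt\eta\,rt)\max_v(1-\Lambda_v)=o(1).$$
Thus $F\subseteq G$, a contradiction.
\end{proof}

Fix this $a$, and let $x'_v=\min\{ax_v,1/\Pi\}$.

\begin{lemma}\label{rough}
We have $1-\Lambda(G,\vec x\,')\ge t^{-o(1)}$.
\end{lemma}
\begin{proof}
Suppose that $1-\Lambda(G,\vec x\,')=t^{-\Omega(1)}$ along a subsequence. Apply Lemma \ref{deck} to $\vec x\,'$, with $\eta/4$ in place of $\eta$, $N=\lfloor(1+\eta/2)|V(F)|\rfloor$ and $\ell=Tr$. By \eqref{loss}, $\nu=\tilde O(1/t)$. So any $r$ given positions of the deck fail to form an edge with probability $t^{-\Omega(1)}$.

Let $s=\lfloor\eta t/10\rfloor$. Cut from the deck $\omega+s$ long blocks of $r$ cards and $t-\omega+s$ short blocks of $r-1$ cards. Call the first $d(F)$ cards of a block (all of them, if there are fewer) its {\em heads}. A head is bad if it forms a non-edge with more than $s/2$ other short blocks. A block is bad if it has a bad head, or if it is long and not an edge. By Markov's inequality the expected number of bad blocks is $t^{1-\Omega(1)}$. Fix an outcome with fewer than $s/2$ bad blocks.

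Embed the edges of $F$ in order, always sending inner vertices to heads. An edge disjoint from the earlier ones takes an unused good long block. Any other edge takes an unused good short block that forms an edge with the image of its old vertex. Such blocks always remain, so $F\subseteq G$, a contradiction.
\end{proof}

Define
$$S=\{v:a\xi_v\ge3\beta/8\},\quad U=V(G)\setminus S,\quad m=|S|,\quad p=\vec x(S),\quad c=\frac{rp}m,\quad z_v=\frac{mx_v}p,$$
$$\Delta=\sum_{v\in S}(z_v-1)^2+\sum_{v\in U}z_v^2,\qquad P_j=\binom rjp^j(1-p)^{r-j},\qquad b_j=\frac{2P_j}{c^2t}\cdot\frac{[m]_j}{m^j}.$$

\begin{lemma}\label{weights}
We have $\Delta=o(m)$, $z_v\ge3/8-o(1)$ on $S$, and $z_v\le3/8+o(1)$ on $U$. For large $t$ there is an integer $k$ with $b_{k-1}<1\le b_k$ and
$$m\sim kt,\quad0.795\log t\le k=O(\log t),\quad k\le0.16r,\quad p\le0.4,\quad2k\le rp=O(k),\quad\frac{(r-k)p}{k(1-p)}\to\beta.$$
\end{lemma}
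\begin{proof}
Let $\zeta=x_v/x'_v$ with $v$ drawn from $\vec x\,'$, and let $J=r\E h(\zeta)$. We first show that $J\ge(1-o(1))\log t$. Suppose that $J\le(1-2\varepsilon)\log t$ for a fixed $\varepsilon>0$. By Fact \ref{h}(b), $\E\zeta^{-\delta}\le1+\delta(1+O(\delta))\E h(\zeta)$ for $0<\delta\le1$. Take $\delta$ small and use Markov's inequality. For $r$ samples from $\vec x\,'$, the product of the ratios $x'_v/x_v$ then exceeds $t^{1-\varepsilon}$ with probability $t^{-\Omega(1)}$. Hence
$$1-\Lambda(G,\vec x\,')\le t^{-\Omega(1)}+t^{1-\varepsilon}(1-\Lambda(G,\vec x))=t^{-\Omega(1)},$$
contrary to Lemma \ref{rough}.

Put $\sigma=r\Pi q$. By Lemma \ref{truncate},
\begin{equation}\label{J}
J=\gamma a^2\sigma-rh(a)-\frac r\Pi\sum_vg(a\xi_v).
\end{equation}
By \eqref{loss}, $\sigma=O(\min\{r,\log t\})$. Since $J\le\gamma a^2\sigma$, we get $\sigma=\Theta(\log t)$ and $r\to\infty$. So $\Pi\sim rt$, and \eqref{loss} gives
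$$\sigma\le(2+o(1))t(1-\Lambda^*)\le(1+o(1))r.$$
Now apply Lemma \ref{construction} to $(1-\varepsilon)\sigma$, with $\varepsilon>0$ fixed. It gives $e^{-I((1-\varepsilon)\sigma)}\ge(\varepsilon-o(1))\sigma/(2t)\ge1/t$. As $I$ is $9\gamma$-Lipschitz, $I(\sigma)\le(1+o(1))\log t$. Therefore $J\sim\log t$, and the last term of \eqref{J} is $o(\log t)$. By Fact \ref{h}(c),
$$\sum_{v\in S}(a\xi_v-\beta)^2+\sum_{v\in U}(a\xi_v)^2=o(t\log t).$$
Put $\kappa=m/t$. This estimate, Lemma \ref{truncate} and \eqref{J} yield
\begin{equation}\label{relations}
a^2\sigma\sim\kappa\beta^2,\qquad rp\sim\kappa\beta/a,\qquad r(a-1)\sim\kappa(\beta-1),\qquad\kappa\log\beta-rh(a)\sim\log t.
\end{equation}
In particular $\kappa=\Theta(\log t)$ and $\kappa\ge(1-o(1))\log t/\log\beta$. Also $z_v=(1+o(1))a\xi_v/\beta$ uniformly, which proves the assertions on $z_v$ and $\Delta$.

From $\sigma\le(1+o(1))r$ we get $(a-1)/a^2\le(\beta-1)/\beta^2+o(1)$. Since $a\le3$, this forces $a\le\beta/(\beta-1)+o(1)$. Hence $\kappa/r\le(\beta-1)^{-2}+o(1)<0.159$, $p\le(\beta-1)^{-1}+o(1)<0.4$, and $rp>2.5\kappa$. Furthermore $r-rp=(r-\kappa)/a+o(\kappa)$, so $(r-\kappa)p/(\kappa(1-p))\to\beta$. By Stirling's formula and \eqref{relations},
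$$-\log P_{\lfloor\kappa\rfloor}=\kappa\log\frac\kappa{rp}+(r-\kappa)\log\frac{r-\kappa}{r-rp}+o(\kappa)=r\log a-\kappa\log\beta+o(\kappa)\sim\log t.$$
As $c=\Theta(1/t)$, we have $b_{\lfloor\kappa\rfloor}=t^{o(1)}$. The ratio $b_{j+1}/b_j$ tends to $\beta$ for $j\sim\kappa$. So the sequence $b_j$ crosses $1$ at some $k\sim\kappa$.
\end{proof}

Fix this $k$, and note that $k>d(F)$. The ratio $b_{j+1}/b_j$ is at least $\beta-o(1)$ for $j\le(1+o(1))k$, and at least $2\beta-o(1)$ for $j<k/2$. Since $0.795(\log\beta+\frac12\log2)>1.27$, we obtain
\begin{equation}\label{low}
b_0,b_1\le t^{-5/4},\qquad b_j\le t^{-1/4}\quad(j\le k/2).
\end{equation}

\subsection{Embedding $F$ from two decks}

Choose an integer $w=o(k)$ with $w/(\Delta/t+\log k)\to\infty$, and put $K=k+w$. Then $b_K\ge3^w$.

Let $y_v=x_v/(1-p)$ for $v\in U$, and let $\Pi'=(1+3\eta)rt$. By Lemma \ref{weights},
$$\Pi'y_v=(1+o(1))\frac{\beta r}{r-k}z_v\le4.19z_v.$$
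Since $\min\{1,u\}\ge u-u^2$ and $\Delta=o(\Pi')$, there is a least $a'\ge1$ such that $y'_v=\min\{a'y_v,1/\Pi'\}$ is a distribution, and $a'=1+o(1)$. From now on $\zeta(v)=y_v/y'_v$. We have $r^2\sum(y'_v)^2=O(\Delta/t^2)$.

Let $\Xi$ be a product of independent factors, of which $K$ are copies of $z_u$ with $u$ uniform in $S$, and $r$ are copies of $\zeta(Y)$ with $Y$ drawn from $\vec y\,'$. Every factor has mean $1$ and is at least $1/3$. By Fact \ref{h}(c),
$$h(z_v)\le\frac{h(0.374)}{0.626^2}(z_v-1)^2\le0.913(z_v-1)^2\quad(v\in S),$$
$$h_+(a'\Pi'y_v)\le\frac{h(1.58)}{1.58^2}(4.2z_v)^2\le0.87z_v^2\quad(v\in U).$$
Fact \ref{h}(a),(b) and Lemma \ref{truncate} now give
\begin{equation}\label{Xi}
\E h(\Xi)\le0.92\Delta/t,\qquad\E\,\Xi^{-1}\le e^{O(\Delta/t)}.
\end{equation}
The same bounds hold for every subproduct.

For $v\in V(G)$, consider $v$ together with $K-1$ independent uniform elements of $S$ and $r-K$ samples from $\vec y\,'$. Let $\delta(v)$ be the probability that they fail to form an edge.

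\begin{lemma}\label{links}
We have $\max_v\delta(v)=o(1)$.
\end{lemma}
\begin{proof}
Let $B$ be the event of failure, and let $\Xi'$ be the product of the values of $z$ and $\zeta$ at the sampled vertices. Then $1-\Lambda_v\ge\Pb(\Bin(r-1,p)=K-1)\,\E[\Xi'\one_B]$. The binomial probability is $KP_K/(rp)=\Omega(3^w/t)$. By Cauchy--Schwarz,
$$\delta(v)^2\le\E[\Xi'\one_B]\,\E[1/\Xi']\le O(3^{-w}\log t)e^{O(\Delta/t)}=o(1).\qedhere$$
\end{proof}

Let $u_1,\dots,u_K$ be uniformly random distinct elements of $S$, and let $Y_1,\dots,Y_r$ be independent samples from $\vec y\,'$. Let $E_j$ be the event that $u_1,\dots,u_j,Y_1,\dots,Y_{r-j}$ form an edge of $G$. Let $N_j$ be the event that they are distinct and do not form an edge. Put $t_j=|\{e\in F:d(e)\le j\}|$.

\begin{lemma}\label{greedy}
There is $Q=\tilde O(1)$ such that
$$m-m_k\le t\sum_{j=k}^{K-1}\Pb(N_j)+Qt\,\Pb(N_K)-\sum_{j=1}^{k-1}t_j\Pb(E_j)+o(\Delta)+t^{-10}.$$
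\end{lemma}
\begin{proof}
The first deck is a random ordering of $S$. The second is given by Lemma \ref{deck} for $\vec y\,'$ and $\Pi'$, with $N=r\lceil(1+\eta)t\rceil$ and $\ell=Tr$. The two decks are independent, and $\nu=\tilde O(\Delta/t^2)$. Put $\nu'=\nu+t^{-50}$.

We embed the edges of $F$ in order. The {\em root} of an edge $e$ is its old vertex if it has one. Otherwise it is a vertex of $e$, inner if possible, whose image we draw from the first deck.

An {\em attempt} for $e$ begins by drawing $r$ cards $Y'_1,\dots,Y'_r$ from the second deck. Let $u'_1$ be the image of the root, and draw $u'_2,u'_3,\dots$ from the first deck one at a time. The attempt succeeds at the first level $j$ with $\max\{1,d(e)\}\le j\le K$ at which $\{u'_1,\dots,u'_j,Y'_1,\dots,Y'_{r-j}\}\in G$. We then map $e$ onto this edge, sending the root to $u'_1$ and its other inner vertices to $u'_2,\dots,u'_{d(e)}$ in a prescribed order. If there is no success by level $K$, the attempt is {\em lost} and we start another. The process halts if it asks for a card from an empty deck, or if it loses $T$ attempts for one edge. As $G$ is $F$-free, one of these always happens.

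Let $Z_e$ be the number of levels $j\in[1,K-1]$ that the first attempt for $e$ reaches without succeeding there. Let $W$ be the number of lost attempts, and let $B$ be the event that $T$ attempts are lost for some edge. The number of requests to the first deck is at most $\omega+\sum Z_e+KW$. If the second deck runs out, then $W\ge\eta t$. So with $Q_0=K+1+m/(\eta t)$ we always have
\begin{equation}\label{halt}
m+1\le\omega+\sum_eZ_e+Q_0W+(m+1)\one_B.
\end{equation}

We estimate the expectations. The image of the root of $e$ is either drawn as a root, or is the card at a prescribed position in the successful attempt for an earlier edge $e'$. So it is one of at most $T$ {\em candidates}, one for each attempt for $e'$. Each candidate can be marked before it is drawn. Fix a candidate, an attempt for $e$, and a level $j\ge\max\{1,d(e)\}$. Mark the candidate and the draws of that attempt. By Fact \ref{mark} and Lemma \ref{deck}, the attempt is made with this candidate and fails at level $j$ with probability at most $1-\Pb(E_j)+\nu'$.

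It follows that any specified attempt is lost with probability at most
$$\rho=T(1-\Pb(E_K)+\nu'),$$
so $\E W\le tT\rho$. A candidate other than the first is used only if the first attempt for $e'$ is lost. Hence
$$\E Z_e\le\sum_{j=1}^{K-1}\big(1-\Pb(E_j)\one_{j\ge d(e)}+\nu'+\rho\big).$$

Next, mark a candidate and the draws of all attempts for $e$. Since $(TK)^2=o(m)$, the law of the marked cards from $S$ is at most $1+o(1)$ times that of independent uniform elements. For independent samples, $T$ attempts are all lost with probability at most $\max\delta(v)^T\le2^{-T}$. The square-root bound in Lemma \ref{deck} gives $\Pb(B)\le t^{-40}$.

Finally, $1-\Pb(E_j)\le\Pb(N_j)+O(\Delta/t^2)$ by Fact \ref{collision}. Take expectations in \eqref{halt}, and use $d(F)\le k$ and $m_k=\omega+(k-1)t-1$. The error terms total at most $\tilde O(\Delta/t)+t^{-10}$.
\end{proof}

\subsection{Lagrangian density of $F$}

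Put $A=A_k(S)$ and $\theta=b_k/2$, so that $1/2\le\theta\le\beta/2+o(1)$. Let $\Gamma=2c^{-2}(\Lambda^*-\varphi(m_k,k,p))$, which is nonnegative.

\begin{lemma}\label{estimates}
{\rm(a)} $\Lambda(A,\vec x)\le\varphi(m,k,p)-(1-o(1))c^2\Delta/2$.

{\rm(b)} $\varphi(m,k,p)-\varphi(m_k,k,p)=(1+o(1))(m-m_k)c^2/2$.

{\rm(c)} $\Gamma\ge t\,(h(\theta)/\log\beta-o(1))$.
\end{lemma}
\begin{proof}
Since $rp\ge2k\to\infty$, all but a negligible part of $\sum P_j$ and of $\sum j^2P_j$ comes from values $j\sim rp$, and these exceed $k$.

(a) Condition on the number $j$ of samples in $S$. For a distribution $\vec u$ on $S$, let $f(\vec u)$ be the probability that $j$ samples are distinct. By Maclaurin's inequality, $f\le[m]_j/m^j$. For $j\sim rp$ we expand $f$ along the segment from the uniform distribution to $(x_v/p)_{v\in S}$, whose direction is $\alpha_v=(z_v-1)/m$. The first derivative vanishes at the start. The second derivative is
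$$j(j-1)\sum_{u\ne v}\alpha_u\alpha_v(D-D_u-D_v+D_{uv}).$$
Here $D$ is the probability that $j-2$ samples are distinct, and a subscript adds the requirement that they include the given vertices. We have $D=1-o(1)$, $D_u=\tilde O(1/t)$ and $D_{uv}=\tilde O(1/t^2)$. Since $\sum\alpha_v=0$ and $(\sum|\alpha_v|)^2\le m\sum\alpha_v^2$, the second derivative is $-(1+o(1))j^2\sum\alpha_v^2$.

By Fact \ref{collision}, the $r-j$ samples in $U$ have a repetition with probability $(1+o(1))\binom{r-j}2\sum y_v^2$. The two losses add up to $(1+o(1))c^2\Delta/2$. Averaging over $j$ gives (a).

(b) The difference $[m]_j/m^j-[m_k]_j/m_k^j$ is at most $\binom j2|1/m-1/m_k|$ in absolute value. For $j\sim rp$ it equals $(1+o(1))\binom j2(m-m_k)/m^2$. Average over $j$.

(c) Let $\psi(s)=\varphi(m_k,k,p+s/r)$ and $Z_s\sim\Bin(r-1,p+s/r)$, where $s=O(1)$. Then
$$\psi'(s)=\Pb(Z_s=k-1)\frac{[m_k]_k}{m_k^k}-\sum_{j\ge k}\Pb(Z_s=j)\frac{[m_k]_j}{m_k^j}\cdot\frac j{m_k}.$$
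The sum is $(1+o(1))c$. At $s=0$ the first term is $(1+o(1))\theta c$. Its logarithmic derivative is
$$(1+o(1))\Big(\frac k{rp}-\frac{r-k}{r-rp}\Big)=-(1+o(1))\frac{\beta-1}{ct}.$$
So $\psi'(s)=c\,(\theta e^{-(\beta-1)s/(ct)}-1+o(1))$. Integrating to $s=ct\log\theta/(\beta-1)$ gives
$$\Lambda^*-\psi(0)\ge\frac{c^2t}{\beta-1}h(\theta)-o(c).$$
This is (c), because $\beta-1=2\log\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: comparing the levels.} Let $\Xi_j=\prod_{i\le j}z_{u_i}\prod_{i\le r-j}\zeta(Y_i)$. Then
\begin{equation}\label{levels}
\Lambda(G\setminus A,\vec x)=\frac{c^2t}2\sum_{j<k}b_j\E[\Xi_j\one_{E_j}],\qquad
\Lambda(A\setminus G,\vec x)\ge\frac{c^2t}2\sum_{j=k}^Kb_j\E[\Xi_j\one_{N_j}].
\end{equation}
Note that $\E[\Xi_0\one_{E_0}]=\Lambda(G[U],\vec y)$.

Choose $\varepsilon\to0$ that is at least $1/\log t$ and at least twice the relative error in Lemma \ref{estimates}(b). With $\mu=1+\varepsilon\operatorname{sgn}(m-m_k)$, that lemma gives
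$$2c^{-2}(\varphi(m,k,p)-\varphi(m_k,k,p))\le\mu(m-m_k)-\tfrac\varepsilon2|m-m_k|.$$
We also have
$$\Lambda^*-t^{-10}\le\Lambda(A,\vec x)+\Lambda(G\setminus A,\vec x)-\Lambda(A\setminus G,\vec x).$$
Insert Lemma \ref{estimates}(a), \eqref{levels} and $\mu$ times Lemma \ref{greedy}. This yields
\begin{equation}\label{master}
\Gamma+\tfrac\varepsilon2|m-m_k|+\varepsilon t\,\Pb(N_k)+(1-o(1))\Delta\le tb_0\Lambda(G[U],\vec y)+t^{-7}+\Sigma,
\end{equation}
where
$$\Sigma=\sum_{j=1}^{k-1}\E\big(tb_j\Xi_j-(1-\varepsilon)t_j\big)^++t\sum_{j=k}^{K-1}\E\big(1+2\varepsilon-b_j\Xi_j\big)^++t\,\E\big(2Q-b_K\Xi_K\big)^+.$$

Each term of $\Sigma$ is the expectation of a nonnegative convex function of $\Xi_j$. At the cost of a factor $1+o(1)$ we may take the $u_i$ independent. By Jensen's inequality we may then replace every $\Xi_j$ by $\Xi$.

Fact \ref{forest} gives $t_1\ge1$ and $t_j\ge(1-2/(j+1))t$. So $tb_j/t_j=O(t^{-1/4})$ for $1\le j\le k/2$, by \eqref{low}. For small $b>0$ we have $(bu-1/2)^+=O(b\,h(u))$. By \eqref{Xi}, the terms with $j\le k/2$ therefore total $o(\Delta)$.

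For the last term, Markov's inequality applied to $\Xi^{-1}-2+\Xi\ge0$ gives
$$\Pb(\Xi\le2Q3^{-w})=O(Q3^{-w})(\E\,\Xi^{-1}-1)\le O(Q3^{-w})e^{O(\Delta/t)}\Delta/t.$$
So this term is $o(\Delta)$ as well, by the choice of $w$.

In the remaining terms $t_j\sim t$, $b_{k-i}\le2\theta(\beta-o(1))^{-i}$ and $b_{k+i}\ge2\theta(\beta-o(1))^i$. Hence, for some $\varepsilon'\to0$,
\begin{equation}\label{Sigma}
\Sigma\le(1+o(1))\,t\,\E\Phi_{\varepsilon'}(\theta\Xi)+o(\Delta).
\end{equation}

\medskip
{\bf Step 2: the size of $S$.} By Lemma \ref{Phi}, Fact \ref{h}(a) and \eqref{Xi},
$$\Sigma\le(1/\log\beta+o(1))(th(\theta)+0.92\Delta).$$
Now $0.92/\log\beta<3/4$ and $tb_0\le t^{-1/4}$. So \eqref{master} and Lemma \ref{estimates}(c) give $\Delta=o(t)$, and thus $\E h(\Xi)=o(1)$.

We have $\Phi_{\varepsilon'}(\theta)=o(1)$. Outside any fixed neighbourhood of $1$ we have $\Phi_{\varepsilon'}(\theta u)=O(h(u))$. Therefore $\E\Phi_{\varepsilon'}(\theta\Xi)=o(1)$ and $\Sigma=o(t)$. Using \eqref{master} and Lemma \ref{estimates}(c) again, we get $\theta\to1$.

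Now $\Phi_{\varepsilon'}(\theta u)$ vanishes on a fixed neighbourhood of $u=1$. So it is at most $(1/\log\beta+o(1))h(u)$ for all $u$, and \eqref{Sigma} gives $\Sigma\le3\Delta/4$. Consequently
\begin{equation}\label{final}
\tfrac\varepsilon2|m-m_k|+\varepsilon t\,\Pb(N_k)+\Delta/5\le t^{-1/4}\Lambda(G[U],\vec y)+t^{-7}.
\end{equation}
In particular $m=m_k$, $t\,\Pb(N_k)=o(1)$ and $\Delta=O(t^{-1/4})$. It follows that $\vec y\,'=\vec y$, and that $\Xi_j=1+o(1)$ for every outcome.

Put $\chi=r^2\sum y_v^2=O(\Delta/t^2)$. In the next two steps we complete a partial embedding of $F$ at random. A chosen set $C$ of the remaining vertices is mapped by a random injection into the unused part of $S$. The other remaining vertices are sampled independently from $\vec y$. Two samples coincide with probability at most $t^2\chi=o(1)$. The samples meet a given $B\subseteq U$ with probability at most $rt\,\vec y(B)$.

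\medskip
{\bf Step 3: edges inside $U$.} Let $G_0$ consist of the edges $e\in G[U]$ with $r\vec y(e)\le1/(2t^2)$. By Markov's inequality, $\Lambda(G[U]\setminus G_0,\vec y)\le2t^2\chi$.

Suppose that $G_0$ contains $L^r_t$, with centre $v$. Embed $F_0$ from Fact \ref{forest}(c) into this star, sending $v_0$ to $v$. Form $C$ from a $k$-frame containing $v_0$ by deleting the vertices of $F_0$ and, if $e^*$ exists, adding $w$ more vertices of $e^*$. Then $|C|\le m_k+1-k+w\le m_k$. The random completion fails with probability at most
$$t\,\Pb(N_k)+(1+o(1))\delta(v)+t^2\chi+1/2<1,$$
a contradiction.

So $G_0$ is $L^r_t$-free. By Lemma \ref{star}, $\Lambda(G[U],\vec y)=O(t^2\chi)=O(\Delta)$. Now \eqref{final} gives $mt\,\Pb(N_k)=o(1)$.

\medskip
{\bf Step 4: the other edges outside $A$.} Let $e\in G$ have $j$ vertices in $S$, where $1\le j<k$. Map a pendant edge of $F$ onto $e$, sending its inner vertex, if any, into $S$. Let $C$ be the part of a $k$-frame outside the pendant edge. Then $|C|=m_k+1-k\le|S\setminus e|$.

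In the random completion, each other edge has at most one prescribed vertex, and that vertex lies in $S$. So the edge goes to a non-edge on distinct vertices with probability $O(m\,\Pb(N_k))=o(1/t)$. As $G$ is $F$-free, the samples must meet $e$ with probability at least $1/2$. Thus $r\vec y(e\cap U)\ge1/(2t)$ for every such $e$, and
$$\Pb(E_j)\le4t^2\,\E\Big(\sum_{i\le r}ry_{Y_i}\Big)^2\le4t^2\Big(\chi^2+r^3\sum y_v^3\Big)\le8t^2\chi^{3/2}.$$
Since $\sum_{j<k}b_j=O(1)$, Step 3 and \eqref{levels} give
$$2c^{-2}\Lambda(G\setminus A,\vec x)=O(t^{-1/4}\Delta+\Delta^{3/2})=o(\Delta).$$
The two sums of squares in \eqref{stab} add up to $c^2\Delta/r^2$. So \eqref{stab} follows from Lemma \ref{estimates}(a).

It remains to check \eqref{extra}. Its first line follows from Lemmas \ref{construction} and \ref{weights} and from $(1-p)^{r-2}\le4P_0=O(t^{-9/4})$. Since $\theta\to1$, we have $\Pb(Z=k-1)\sim c$. Hence $\Pb(Z\le k-2)\le(1+o(1))c/(\beta-1)<c/2$. Finally, $\Pb(Z=K-1)=\Omega(3^w/t)$, which exceeds $1-\Lambda^*$.
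\end{proof}

\begin{coro}\label{density}
If $F$ is an $r$-uniform linear hyperforest with $t\ge t_0$ edges and $d(F)\le0.79\log t$, then $\pi_\lambda(F)=\Lambda^*$. In particular, for all $r\ge3$ and $t\ge t_0$,
$$\pi_\lambda(L^r_t)=\max_{2\le k\le r}\ \max_{0\le p\le1}\varphi((k-1)t,k,p).$$
\end{coro}
\begin{proof}
The lower bound was noted after Fact \ref{forest}. Suppose that $G$ is $F$-free and $r!\lambda(G)>\Lambda^*$. Restrict $G$ to the support of an optimum weight vector, and apply Theorem \ref{main}. In the first case $r!\lambda(G)\le\varphi(m_r,r,1)$, and in the second \eqref{stab} applies. Both contradict $r!\lambda(G)>\Lambda^*$.
\end{proof}

\section{Tur\'an number of the extension of a linear hyperforest}

In this section $F$ is fixed and satisfies the hypotheses of Theorem \ref{main}, and asymptotic notation refers to $n\to\infty$.

Let $\cP=(V_0,V_1,\dots,V_{m_k})$ be a partition of an $n$-set, with empty parts allowed. A set is {\em transversal} if it meets each $V_i$ with $i\ge1$ at most once. Its {\em level} is its number of vertices outside $V_0$. Let $B_k(\cP)$ consist of the transversal $r$-sets of level at least $k$. Let $\cM_k$ be the family of connected subgraphs $F'\subseteq F$, with at least one edge, such that
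$$\sum_{v\in V(F')}(\deg_Fv-1)<k|F'|.$$
For $k\ge2$ the linear star $F_0$ belongs to $\cM_k$, so $ex(n,\cM_k)=O(n^{r-1})$.

\begin{theo}\label{turan}
For all sufficiently large $n$,
$$ex(n,H^F)=f(n):=\max_{2\le k\le r}\ \max_{\cP}\big(|B_k(\cP)|+ex(|V_0|,\cM_k)\big).$$
Every extremal $r$-graph has the form $B_k(\cP)\cup R$, where $R$ is a largest $\cM_k$-free $r$-graph on $V_0$.
\end{theo}

For matchings and linear paths, $\cM_k$ contains a single edge, so $R$ is empty. For $F=L^r_t$, the second term is $ex(|V_0|,L^r_s)$ with $s=\lceil t/k\rceil$. For $r\ge5$ this has order $|V_0|^{r-2}$ \cite{FF}, and Hou and Wang \cite{HW} determined it exactly for odd $s\ge3$.

Call $(k,p)$ {\em optimal} if $\varphi(m_k,k,p)=\Lambda^*$. There are finitely many optimal pairs. A {\em model} is an $r$-graph $B_k(\cP)$ such that $(k,p)$ is optimal, $|V_i|$ is within $1$ of $pn/m_k$ for $i\ge1$, and $V_0=\emptyset$ if $p=1$. Let $\dist(G)$ be the minimum of $|G\triangle B|/n^r$ over the models $B$ on $V(G)$.

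By Maclaurin's inequality, the limiting density of $B_k(\cP)$ is at most $\Lambda^*$, with equality only for the proportions of a model. By Lagrange's condition, all degrees in a model are $(\Lambda^*+o(1))\binom n{r-1}$.

\begin{lemma}\label{optimal}
Every optimal pair other than $(r,1)$ satisfies \eqref{extra}.
\end{lemma}
\begin{proof}
If $p=1$, then $k=r$, because $[m]_r/m^r$ increases with $m$. Otherwise take $A_k(S)$ with $|S|=m_k$ and many further vertices, with weight $p$ spread evenly on $S$ and $1-p$ spread evenly outside. All $\Lambda_v$ tend to $\Lambda^*$, so Theorem \ref{main} applies. The sums of squares in \eqref{stab} tend to $0$. This forces the set supplied by the theorem to be $S$.
\end{proof}

\begin{lemma}\label{local}
There is $\varepsilon>0$ with the following property. Let $G$ be $H^F$-free on $n\ge1/\varepsilon$ vertices, with minimum degree at least $(\Lambda^*-\varepsilon)\binom n{r-1}$ and $\dist(G)\le\varepsilon$. Then for some $B=B_k(\cP)$, all edges of $G\setminus B$ lie in $V_0$ and
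$$|G|\le|B|+ex(|V_0|,\cM_k)-\tfrac13|B\setminus G|.$$
If $B\subseteq G$, then $G[V_0]$ is $\cM_k$-free.
\end{lemma}
\begin{proof}
Take a sequence of counterexamples with $\varepsilon\to0$, each close to a model $B$ of the same optimal pair $(k,p)$. Any two edges of $H^F$ share at most one vertex. Any transversal pair lies in $\Omega(n^{r-2})$ edges of $B$.

\medskip
{\bf Step 1: links.} We show that the link of every vertex $v$ differs in $o(n^{r-1})$ sets from the link in $B$ of a vertex of some part. The {\em pattern} of an $(r-1)$-set is the list of its intersection sizes with the parts. Passing to a subsequence, each pattern occurs in the link of $v$ either $o(n^{r-1})$ times or $\Omega(n^{r-1})$ times. In the second case we call it {\em present}. A part is {\em seen} if a present pattern meets it.

Suppose that we assign one vertex of $H^F$ to $v$ and the others to parts. Suppose also that the edges through $v$ have present patterns, and that all other edges have the type of an edge of $B$. Choose the edges through $v$ independently and uniformly from the link, with the required patterns, and choose the other vertices uniformly in their parts. This law has bounded density with respect to the uniform one. So with probability $1-o(1)$ we obtain $H^F\subseteq G$. Hence no such assignment exists. The covering edges can always be assigned if the vertices of $F$ other than $v$ are placed transversally and, when $v$ is a vertex of $F$, in seen parts.

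Every present pattern is transversal. Otherwise it has two vertices in some $V_i$ with $i\ge1$. A $k$-frame contains two vertices lying in no common edge. Put these in $V_i$, put the rest of the frame in distinct other parts, and put the rest of $F$ in $V_0$. The covering edge of the two vertices can then pass through $v$.

Suppose that $(k,p)=(r,1)$. If all $m_r$ parts were seen, we could use $v$ as a vertex of degree one and put the rest of $F$ in distinct parts. So some part is unseen, and the degree condition proves the claim.

Now suppose that \eqref{extra} holds. The part $V_0$ is seen, since $p^{r-1}<\Lambda^*$. Let $i_0$ be the number of unseen parts. Let $\pi_i$ be the limiting probability that $r-1$ random vertices are transversal and avoid $V_1,\dots,V_i$. Considering the link in $B$ of a vertex of $V_1$ gives $\Lambda^*\ge\pi_1-\Pb(Z\le k-2)>\pi_1-c/2$. Also
$$\pi_1-\pi_2\ge(r-1)\frac p{m_k}(\Lambda^*-2c)>c/2.$$
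So $\pi_2<\Lambda^*$, and $i_0\le1$.

No present pattern has level $j$ with $1\le j<k-i_0$. Otherwise use it for a pendant edge, with $v$ as a vertex of degree one and the inner vertex, if any, outside $V_0$. Give every other edge level $k$. This needs $m_k+1-k+j\le m_k-i_0$ seen parts besides $V_0$, and these are available.

By \eqref{extra} and the degree condition, some present pattern has a level $j$ with $1\le j\le2k-3$. By the previous paragraph, $j\ge k-1$. If the pattern of level $0$ were present, we could send $v_0$ to $v$, use level $0$ for the edges of $F_0$, and use level $j$ for $e^*$. This needs at most $m_k+2-2k+j\le m_k-1$ seen parts besides $V_0$, which is again a contradiction.

So all present patterns have level at least $k-i_0$. Up to $o(n^{r-1})$ sets, the link of $v$ is thus contained in the link in $B$ of a vertex of $V_0$ (if $i_0=0$) or of the unseen part (if $i_0=1$). The degree condition proves the claim.

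\medskip
{\bf Step 2: the edges outside $B$.} Move each vertex to the part given by Step 1, and redefine $\cP$ and $B$ accordingly. Only $o(n)$ vertices move. Now every vertex lies in $o(n^{r-1})$ members of $G\triangle B$.

Suppose that a subgraph of $H^F$ is embedded in $G$, and that every other edge meets it in at most one vertex. Suppose also that the remaining vertices can be assigned to parts so that these edges have the type of an edge of $B$. Then a random choice completes the embedding. As in Step 1, a non-transversal edge could serve as a covering edge, and a transversal edge of level between $1$ and $k-1$ could serve as a pendant edge. So $G\setminus B$ equals $R=G[V_0]$. This proves the lemma when $p=1$, and from now on we assume \eqref{extra}.

Call a pair in $V_0$ {\em thin} if it lies in at most $|V(H^F)|n^{r-3}$ edges of $G$. We claim that every copy of a member $F'$ of $\cM_k$ in $R$ has a thin pair among the pairs that it does not cover. Otherwise we can extend the copy greedily to $H^{F'}$. Since $F'$ is connected, every other edge of $H^F$ meets $H^{F'}$ in at most one vertex. Choose $C\subseteq V(F)\setminus V(F')$ containing all inner vertices outside $F'$ and exactly $k$ vertices of each edge of $F\setminus F'$. By \eqref{count}, $|C|\le m_k$. So the embedding can be completed, a contradiction.

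If $B\subseteq G$ then no pair is thin, so $R$ is $\cM_k$-free.

\medskip
{\bf Step 3: counting.} Let $J$ be the graph of thin pairs. Its maximum degree is $o(n)$. We have
$$\Pb(\Bin(r-2,p)<k)\le4\,\Pb(\Bin(r,p)<k)\le4(1-\Lambda^*).$$
So each pair in $V_0$ lies in at least $(1-5(1-\Lambda^*)-o(1))\binom n{r-2}$ edges of $B$. For a thin pair, all but $o(n^{r-2})$ of these edges are missing from $G$ and contain no other thin pair. Hence
\begin{equation}\label{missing}
|B\setminus G|\ge(\tfrac12-o(1))|J|\binom n{r-2}.
\end{equation}

Put $N=\binom{|V_0|}{r-2}$. Let $W\subseteq V_0$ be such that $J[W]$ has maximum degree $D\ge1$. Let $\mathcal L$ be a nonempty link in $R[W]$. We claim that $|\mathcal L|\le3t^2DN$.

Let $\alpha_u$ be the fraction of members of $\mathcal L$ that contain $u$, and let $\rho=N/|\mathcal L|$. Then $\alpha_u\le\rho$ and $\sum\alpha_u<r$. The set $X=\{u:\alpha_u\ge\rho/r\}$ has size at most $r^2/\rho$. Since $|\mathcal L|=o(n^{r-1})$,
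$$\sum_{u\in X}\alpha_u\le1+|X|^2n^{r-3}/|\mathcal L|=1+o(1).$$
Therefore $\sum\alpha_u^2\le3\rho$. Two independent random members of $\mathcal L$ intersect, or are joined by a thin pair, with probability at most $(D+1)\sum\alpha_u^2\le6D\rho$. If $6D\rho\binom t2<1$, then $R$ contains a copy of $L^r_t$, and so of $F_0$, with no thin uncovered pair. This contradicts Step 2 and proves the claim.

Repeatedly delete a vertex of maximum degree in $J$ until no thin pair remains. What is left of $R$ is $\cM_k$-free. By the claim, \eqref{extra} and \eqref{missing},
$$|R|-ex(|V_0|,\cM_k)\le3t^2|J|N\le(\tfrac14+o(1))|J|\binom n{r-2}\le\tfrac23|B\setminus G|.$$
The lemma follows, since $|G|=|B|-|B\setminus G|+|R|$.
\end{proof}

The next lemma follows the symmetrization method of \cite{Pik,NY,LMR}. We use a standard consequence of the hypergraph removal lemma \cite{Gow,RS} and Erd\H os's theorem on partite hypergraphs \cite{Erd}: every $H$-free $r$-graph on $n$ vertices can be made free of homomorphic images of $H$ by deleting $o(n^r)$ edges.

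\begin{lemma}\label{stability}
An $H^F$-free $r$-graph $G$ on $n$ vertices has at most $(\Lambda^*+o(1))\binom nr$ edges. If it has $(\Lambda^*-o(1))\binom nr$ edges, then $\dist(G)=o(1)$.
\end{lemma}
\begin{proof}
We may assume that $G$ has no homomorphic image of $H^F$. While two vertices $u,v$ in no common edge have different links, replace one by a copy of the other. We keep the one of larger degree or, in case of a tie, the one sharing its link with more vertices. Each step changes $O(n^{r-1})$ edges and creates no homomorphic image of $H^F$. It either increases the number of edges, or preserves it and increases the number of pairs with equal links. So the process ends, at a blowup $G^*$ of an $r$-graph $G'$ in which every pair lies in an edge. This $G'$ is $F$-free, and the first assertion follows from Corollary \ref{density}.

Suppose now that $G$ has density $\Lambda^*-o(1)$. Then so does every $r$-graph in the process. By the first assertion, each can be given minimum degree $(\Lambda^*-o(1))\binom n{r-1}$ by successively deleting $o(n)$ vertices of small degree. We call this {\em trimming}.

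Trim $G^*$, and apply Theorem \ref{main} to the remaining part of $G'$, weighted by the sizes of the classes. In the first case Maclaurin's inequality shows that $(r,1)$ is optimal and that $G^*$ is close to its model. In the second case the subtracted terms in \eqref{stab} are $o(1)$, and $p$ approaches an optimal value. So $G^*$ contains all but $o(n^r)$ edges of a model, and it has the same density up to $o(1)$. In both cases $\dist(G^*)=o(1)$.

Suppose that $\dist(G)>2\varepsilon'$ along a subsequence, where $\varepsilon'$ is fixed and $0<\varepsilon'<\varepsilon/2$. Then some $r$-graph in the process has distance $\varepsilon'+o(1)$. After trimming, Lemma \ref{local} applies to it. Its inequality shows that $B$ has density $\Lambda^*-o(1)$ and that only $o(n^r)$ edges of $B$ are missing. So the distance is $o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{turan}]
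Let $R$ be $\cM_k$-free on $V_0$, and suppose that $H^F\subseteq B_k(\cP)\cup R$. Every pair of vertices of $F$ lies in an edge of $H^F$. So the set $C$ of vertices of $F$ outside $V_0$ is transversal, and $|C|\le m_k$. Let $F'\subseteq R$ consist of the edges of $F$ that avoid $C$. All other edges meet $C$ at least $k$ times, so \eqref{count} gives $\sum_{v\in V(F')}(\deg_Fv-1)<k|F'|$. Some component of $F'$ then belongs to $\cM_k$, a contradiction. Hence $ex(n,H^F)\ge f(n)$.

In a construction attaining $f(n-1)$, the $r$-graph $B_k(\cP)$ has density $\Lambda^*-o(1)$. Adding a vertex to the part containing a vertex of maximum degree in $B_k(\cP)$ shows that
$$f(n)-f(n-1)\ge(\Lambda^*-o(1))\binom n{r-1}.$$

Now let $G$ be extremal. While the current $r$-graph, on $n'$ vertices, has a vertex of degree less than $(\Lambda^*-\varepsilon)\binom{n'}{r-1}$, delete that vertex. By Lemma \ref{stability}, only $o(n)$ vertices are deleted and the remaining $r$-graph has distance $o(1)$. By Lemma \ref{local} it has at most $f(n')$ edges. If any vertex was deleted, the last display gives $|G|<f(n)$, which is impossible. So Lemma \ref{local} applies to $G$ itself. It gives $|G|=f(n)$, $B\subseteq G$, and the stated structure.
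\end{proof}

\section{Concluding remarks}\label{remarks}

The proof also locates the optimal $k$. If $r=o(\log t)$, then the conclusion of Lemma \ref{weights} is impossible. So the complete $r$-graph on $|V(F)|-1$ vertices is optimal. If $r/\log t\to\infty$, then it is not optimal, by Lemma \ref{construction}. In this case \eqref{relations} gives $a\to1$ and $rh(a)=o(\log t)$. Together with \eqref{loss} and Lemma \ref{construction}, this yields
$$k\sim\frac{\log t}{\log\beta}=(0.7959\ldots)\log t,\qquad1-\pi_\lambda(F)\sim\frac{\log t}{2\gamma t}.$$

It follows that the constant $0.79$ cannot be replaced by $0.8$. Let $t$ be large, $r\ge\log^2t$ and $d(F)\ge0.799\log t$. Since $\Lambda^*$ depends only on $r,t,\omega$, an optimal pair $(k,p)$ has $k<d(F)$. By \eqref{count}, a set meeting every edge of $F$ at least $k$ times then has at least $m_k+2$ vertices. Hence $\pi_\lambda(F)\ge\varphi(m_k+1,k,p)>\Lambda^*$.

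One would like the formula to hold for every $t$, but this is false already for linear stars. For $F=L^7_3$, the maxima of the polynomials $\varphi(3(k-1),k,\cdot)$ for $k=2,\dots,7$ are, to three decimals,
$$0.263,\quad0.244,\quad0.223,\quad0.210,\quad0.215,\quad0.262.$$
The first is the maximum of $14p^2(1-p)^5+\frac{70}9p^3(1-p)^4$ and is less than $0.2631$. Now let $G$ consist of all $7$-sets that meet both $\{1,2\}$ and $\{3,4\}$. Every link is covered by one of these two pairs, so $G$ is $L^7_3$-free. Give each of the four vertices weight $x=0.089$, and spread the remaining weight $u=0.644$ thinly. This gives
$$\pi_\lambda(L^7_3)\ge168x^2u^5+840x^3u^4+840x^4u^3>0.2633>\Lambda^*.$$

We have not computed $t_0$, and our results do not cover $t<t_0$. For matchings we know of no exception to the formula, provided that $k=1$ is also allowed in the maximum. Whether it holds for $M^r_t$ for all $r$ and $t$ remains open.

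\end{document}
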